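\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
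\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Slice rank and cap set bounds for matrix groups in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Slice rank, modular group algebras, finite groups of Lie type, multiplicative matchings, matrix multiplication}

\begin{abstract}
The solution of the cap set problem rests on the fact that the group algebra of $\FF_p^n$ has small slice rank in characteristic $p$. We show that the same is true for groups of Lie type, although they are quasirandom and have no normal $p$-subgroups. For a group $G$ of bounded rank over $\FF_{p^f}$, the slice rank is $|G|e^{-\Theta(f)}$ in characteristic $p$ and has the order of $|G|$ in all other characteristics. This refutes a conjecture of Pratt in a strong form. We obtain a power saving for $\SL_n(R)$ and $\GL_n(R)$ which is uniform in all finite commutative rings $R$ of bounded characteristic, and a bound for all finite linear groups in characteristic $p$. As a consequence, the Cohn--Umans method cannot prove $\omega=2$ in direct products of groups of Lie type of bounded rank and characteristic.
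\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multiplicative matching in a finite group $G$ is a family of triples $(x_i,y_i,z_i)$ of elements of $G$ such that $x_iy_jz_l=1$ if and only if $i=j=l$. After the breakthrough of Croot, Lev and Pach \cite{CLP17} and of Ellenberg and Gijswijt \cite{EG17}, it was shown in \cite{BCC17} that matchings in abelian groups of bounded exponent have size at most $|G|^{1-\varepsilon}$. In Tao's formulation \cite{Tao16}, the size of a matching is bounded by the slice rank $\sr_k(G)$ of the multiplication tensor of the group algebra $kG$, where $k$ is any field. A power saving in the slice rank also shows that $G$ is useless for proving $\omega=2$ by the method of Cohn and Umans \cite{CU03,CKSU05}, where $\omega$ is the exponent of matrix multiplication.

Which nonabelian groups have small slice rank? Petrov \cite{Pet16} and Blasiak, Church, Cohn, Grochow and Umans \cite{BCCGU17} proved bounds for large classes of $p$-groups, and these bounds pass to groups which contain them as normal subgroups. Sawin \cite{Saw18} obtained an exponential saving for the powers of any fixed nontrivial group. For groups of Lie type over growing fields, the evidence pointed the other way. Pratt \cite{Pra22} showed that $\PSL_2(\FF_p)$ has slice rank $\Omega(p^3)$ over every field. He conjectured \cite[Conjecture 2.6]{Pra22} that if all nontrivial complex irreducible representations of $G$ have dimension at least $|G|^{\varepsilon}$, then the semisimple quotient of $kG$ has dimension $\Omega(|G|)$ for every $k$. This would force $\sr_k(G)=\Omega(|G|)$. The known obstructions for groups of Lie type, to large matchings \cite{Pra22} and to fast matrix multiplication \cite{BCGPU23}, come instead from quasirandomness in the sense of Gowers \cite{Gow08}. They give no power saving for direct products with many factors, which have nontrivial representations of dimension $|G|^{o(1)}$.

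\subsection{Main results}

Our first result determines the slice rank of groups of Lie type of bounded rank, and of their products, over every field. Twisted groups, including those of Suzuki and Ree, are allowed (see Subsection \ref{ss:lie_notation}).

\begin{theorem}\label{t:intro_lie}
For every $r$ there are constants $c,C>0$ with the following property. Let $p$ be a prime, let $G_i$ be a group of Lie type of rank at most $r$ over $\FF_{p^{f_i}}$ for $1\le i\le l$, and put $G=G_1\times\dots\times G_l$ and $f=f_1+\dots+f_l$.
\begin{enumerate}[label=(\roman*)]
\item If $k$ has characteristic $p$, then
\[
e^{-Cf}|G|\le \sr_k(G)\le 3e^{-cf}|G|.
\]
\item If $k$ has any other characteristic, then $\sr_k(G)\ge e^{-Cl}|G|$.
\end{enumerate}
\end{theorem}

This combines Theorems \ref{t:lie_upper} and \ref{t:lie_lower}. The main point is the upper bound. It shows, for instance, that the quasirandom groups $\SL_2(\FF_{2^f})$ have slice rank $O(|G|^{1-\varepsilon})$ over $\FF_2$. Pratt's conjecture as literally stated is already contradicted by the list of their simple modules (Example \ref{ex:SL2}). The theorem shows that its consequence for slice rank fails as well, and identifies the groups of Lie type of bounded rank for which that consequence holds.

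The second result is a cap set theorem for matrix groups over rings.

\begin{theorem}\label{t:intro_rings}
Let $\bG$ be $\SL_n$ or $\GL_n$ with $n\ge2$, or any split reductive group scheme over $\ZZ$ which is not a torus, and let $M\ge2$. There is $\varepsilon>0$ such that for every finite commutative ring $R$ with $MR=0$ we have
\[
\sr_{\FF_p}(\bG(R))\le 3\,|\bG(R)|^{1-\varepsilon}
\]
for some prime $p$ dividing $M$.
\end{theorem}

This is Theorem \ref{t:rings}. The groups $\bG(R)$ have unbounded exponent, and there is no restriction on the residue fields of $R$, on their number, or on the nilradical. The two theorems have the following consequence.

\begin{corollary}\label{c:intro_barrier}
Fix $\bG$, $M$ and $r$. There is $\varepsilon>0$ with the following property. Let $G$ be either a group $\bG(R)$ as in Theorem \ref{t:intro_rings}, or a direct product of groups of Lie type of rank at most $r$ and characteristic at most $M$. Then every multiplicative matching in $G$ has size at most $|G|^{1-\varepsilon}$, and no simultaneous triple product construction in $G$ proves $\omega<2/(1-\varepsilon)$.
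\end{corollary}

See Proposition \ref{p:barrier} and Remark \ref{r:barrier_lie}. Finally, we treat all finite linear groups in characteristic $p$.

\begin{theorem}\label{t:intro_linear}
For every $n$ there are constants $c,C>0$ with the following property. Let $k$ and $\KK$ be fields of characteristic $p$, and let $G\subset \GL_n(\KK)$ be a finite group whose Sylow $p$-subgroups have order $p^m$. Then
\[
C^{-1}p^{-Cm}|G|\le \sr_k(G)\le Ce^{-cm}|G|.
\]
\end{theorem}

This is Theorem \ref{t:linear}. For fixed $n$ and $p$, the saving $|G|/\sr_k(G)$ is therefore polynomially equivalent to the order of a Sylow $p$-subgroup.

Let us describe the method. We filter $kG$ by the powers of the augmentation ideal $I$ of a root subgroup $E$. Since $E$ is not normal, this gives only one-sided ideals, and the product of a left ideal with a right ideal involves all conjugates of $E$. We show that the two-sided ideal generated by a high power of $I$ is nevertheless small. Dually, the functions on $G$ whose degree is noticeably below the maximum along every coset $gEh$ form a subspace of small codimension. Such functions are given by monomials in the matrix entries whose exponents have many runs of small digits in base $p$. The observation that a run of zero digits absorbs carries is due to Guo, Kopparty and Sudan \cite{GKS13}, who used it for lines in affine space to construct lifted Reed--Solomon codes of high rate. To pass from affine space to a subset, we apply a correlation inequality to standard monomials, as was done for Hilbert functions by Nie and Wang \cite{NW15}. We make no attempt to optimize the constants, and those we obtain are very small.

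\subsection{Overview}
Section \ref{s:notation} contains notation and standard facts on slice rank. Section \ref{s:transition} reduces upper bounds to a statement about degrees along cosets. In Section \ref{s:GLn} we prove this statement for subgroups of $\GL_n(\FF_q)$ and deduce Theorem \ref{t:intro_rings}, together with its application to matrix multiplication. Section \ref{s:general} deals with general groups of Lie type, with the lower bounds, and with arbitrary finite linear groups.

\section{Slice rank of group algebras and notation}\label{s:notation}

The following conventions are in force in all sections.
\begin{itemize}
\item $p$ is a prime, $k$ is a field, and $\bar k$ is its algebraic closure.
\item $G$ is a finite group. For a prime $\ell$, we write $|G|_\ell$ and $|G|_{\ell'}$ for the $\ell$-part and the prime-to-$\ell$ part of $|G|$.
\item For subspaces $X,Y$ of an algebra, $XY$ is the span of the products $xy$ with $x\in X$ and $y\in Y$.
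\item Functions $G\to k$ are identified with linear functionals on $kG$.
\item $\sigma_k(G)$ is the sum of the squares of the dimensions of the simple $\bar kG$-modules. It is multiplicative on direct products.
\end{itemize}

The {\bfseries slice rank} of a trilinear form on $V_1\times V_2\times V_3$ is the least value of $\sum_i\codim X_i$ over subspaces $X_i\subset V_i$ such that the form vanishes on $X_1\times X_2\times X_3$. This agrees with the definition by sums of slices \cite{ST16}. Slice rank does not increase under field extension, or under {\bfseries restriction}, by which we mean precomposition with linear maps in the three variables.

For a finite-dimensional algebra $A$, we apply this to the form $(x,y,\phi)\mapsto\phi(xy)$ on $A\times A\times A^*$. Its slice rank is
\begin{equation}\label{eq:sr}
\sr(A)=\min_{X,Y\subset A}\bigl(\codim X+\codim Y+\dim XY\bigr).
\end{equation}
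We put $\sr_k(G):=\sr(kG)$. A multiplicative matching gives a restriction to a diagonal form, so its size is at most $\sr_k(G)$ by Tao's lemma \cite{Tao16}. The next two lemmas are known (compare \cite{BCCGU17,Pra22}), and we include their short proofs.

\begin{lemma}\label{l:basic}
\begin{enumerate}[label=(\roman*)]
\item For any finite group $H$, we have $\sr_k(G\times H)\le |H|\sr_k(G)$.
\item If $H$ is a normal subgroup of $G$, then $\sr_k(G)\le [G:H]^2\sr_k(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $X$ and $Y$ in \eqref{eq:sr} by $X\otimes kH$ and $Y\otimes kH$. For (ii), the multiplication tensor of $G$ is the sum of the tensors of the maps $aH\times Hb\to aHb$ over all pairs of cosets. Each of them is isomorphic to the multiplication tensor of $H$, and slice rank is subadditive.
\end{proof}

\begin{lemma}\label{l:semisimple}
A product $A$ of matrix algebras satisfies $\sr(A)=\dim A$. Consequently, $\sr_k(G)\ge\sigma_k(G)$.
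\end{lemma}

\begin{proof}
The bound $\sr(A)\le\dim A$ is trivial, and for the converse we may assume $k=\bar k$. The triples $(X,Y,W)$ of subspaces of given dimensions with $XY\subset W$ form a projective variety. Triples $(a,b,c)$ of invertible diagonal elements of $A$ act on it by $(aXb^{-1},bYc^{-1},aWc^{-1})$. If the variety is nonempty, this torus has a fixed point, and then $X,Y,W$ are spanned by matrix units.

Consider a factor $\Mat_d(k)$. For each of the $d^3$ triples $(i,j,l)$ we have $e_{ij}\notin X$, or $e_{jl}\notin Y$, or $e_{il}\in W$. Each such event accounts for $d$ triples, so there are at least $d^2$ events. Summing over the factors gives $\codim X+\codim Y+\dim W\ge\dim A$. The last assertion follows because \eqref{eq:sr} does not increase when we pass to a quotient algebra.
\end{proof}

We will use three inequalities from probability (see \cite{AS16,Hoe63}).
\begin{itemize}
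\item {\bfseries Hoeffding.} If $S$ is a sum of independent variables with values in intervals of lengths $\lambda_i$, then each of the events $S\le \mathbb ES-a$ and $S\ge\mathbb ES+a$, where $a\ge0$, has probability at most $\exp(-2a^2/\sum\lambda_i^2)$.
\item {\bfseries Chernoff.} A sum of independent $\{0,1\}$-valued variables with total mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\item {\bfseries Harris.} Let $\Omega$ be a finite product of finite chains. If $\Delta\subset\Omega$ is closed downwards and $B\subset\Omega$ is closed upwards, then $|\Delta\cap B|\le|\Delta|\,|B|/|\Omega|$.
\end{itemize}

\section{From slice rank to degrees along cosets}\label{s:transition}

In this section $k$ has characteristic $p$. Bounding slice rank by powers of augmentation ideals goes back to \cite{Pet16}.

\subsection{Normal $p$-subgroups}
Let $P$ be a group of order $p^m$, and let $I\subset kP$ be its augmentation ideal. The dimension subgroups of $P$ are
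\[
D_j(P)=P\cap(1+I^j)=\prod_{ip^a\ge j}\gamma_i(P)^{p^a},
\]
where $\gamma_i(P)$ is the lower central series. Jennings' theorem states that
\begin{equation}\label{eq:jennings}
\sum_{j\ge0}\dim(I^j/I^{j+1})z^j=\prod_{i=1}^m\bigl(1+z^{w_i}+\dots+z^{(p-1)w_i}\bigr),
\end{equation}
where each $j\ge1$ occurs $\log_p[D_j(P):D_{j+1}(P)]$ times among the $w_i$. For both facts, see \cite[Chapters 11 and 12]{DDMS99}. The following bound is essentially contained in \cite{BCCGU17}.

\begin{lemma}\label{l:normal}
Let $P$ be a normal subgroup of $G$ of order $p^m$, and suppose that $D_{w+1}(P)=1$ for some $w\ge1$. Then $\sr_k(G)\le 3e^{-m/(18w)}|G|$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $S=\sum w_i\xi_i$, where the $\xi_i$ are independent and uniform in $\{0,\dots,p-1\}$. Its mean is $T/2$, where $T=(p-1)\sum w_i$. Put $t=\lceil T/3\rceil$ and $X=Y=kG\,I^t$. Since $P$ is normal, $XY=kG\,I^{2t}$. Since $kG$ is free over $kP$, formula \eqref{eq:jennings} gives
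\[
\codim X\le |G|\Pr[S\le T/3],\qquad \dim XY\le|G|\Pr[S\ge 2T/3].
\]
By Hoeffding's inequality, both probabilities are at most $\exp\bigl(-(\sum w_i)^2/(18\sum w_i^2)\bigr)$. It remains to use $\sum w_i^2\le w\sum w_i$ and $\sum w_i\ge m$.
\end{proof}

\subsection{Non-normal $p$-subgroups}
Now let $E\subset G$ be any elementary abelian subgroup of order $p^f>1$, and let $I\subset kE$ be its augmentation ideal. Put $T=(p-1)f$, so that $I^T\ne0=I^{T+1}$, and define the two-sided ideals
\[
\fa_t(G,E):=kG\,I^t\,kG.
\]
Their dimensions do not depend on the field $k$ of characteristic $p$.

\begin{lemma}\label{l:nonnormal}
Let $0<\eta<1$ and $\delta\ge0$. Suppose that $\dim\fa_t(G,E)\le\delta|G|$ for all integers $t>(1-\eta)T$. Then
\[
\sr_k(G)\le\bigl(2e^{-\eta^2f/2}+\delta\bigr)|G|.
\]
\end{lemma}

\begin{proof}
Put $t=\lfloor(1-\eta)T/2\rfloor+1$, $X=kG\,I^t$ and $Y=I^t\,kG$. Then $XY=\fa_{2t}(G,E)$ and $2t>(1-\eta)T$. With $\xi_i$ as above,
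\[
\codim X=\codim Y=|G|\Pr\bigl[\xi_1+\dots+\xi_f\le (1-\eta)T/2\bigr]\le e^{-\eta^2f/2}|G|. \qedhere
\]
\end{proof}

We say that a function $E\to k$ has {\bfseries degree at most $d$} if it is a linear combination of products of at most $d$ homomorphisms $E\to(k,+)$. A difference operator lowers the degree by one and kills constants. Hence such a function vanishes on $I^t$ for $t>d$, and we obtain the following.

\begin{lemma}\label{l:duality}
Let $\phi$ be a function on $G$ such that $v\mapsto\phi(gvh)$ has degree at most $d$ on $E$ for all $g,h\in G$. Then $\phi$ vanishes on $\fa_t(G,E)$ for all $t>d$. \qed
\end{lemma}

\section{Subgroups of $\GL_n$}\label{s:GLn}

\subsection{Digits and carries}

Let $q=p^f$. For $j\in\ZZ/f$ and $x\in\FF_q$, put $x_j=x^{p^j}$. The functions $x_j$ are additive and satisfy $x_j^p=x_{j+1}$.

\begin{lemma}\label{l:carries}
Let $K\ge1$ be an integer, and let $0\le a_j\le K(p-1)$ be integers indexed by $j\in\ZZ/f$. Then $\prod_j x_j^{a_j}=\prod_j x_j^{b_j}$ as functions on $\FF_q$, for integers $0\le b_j\le p-1$ with the following property:
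\[
\text{if } a_{j-K},\dots,a_{j-1},a_j\le\frac{p-1}2,\quad\text{then}\quad b_j\le\frac{p-1}2.
\]
\end{lemma}

\begin{proof}
As long as some exponent is at least $p$, replace a factor $x_j^p$ by $x_{j+1}$. The total degree drops each time, so the process stops. If $c_j$ replacements were made at the position $j$, then the final exponents are $b_j=a_j+c_{j-1}-pc_j$. In particular,
\begin{equation}\label{eq:carry}
pc_j\le a_j+c_{j-1}.
\end{equation}
Applying this at a position where $c_j$ is largest, we get $c_j\le K$ for all $j$.

Suppose that $a_j\le(p-1)/2$. Then \eqref{eq:carry} gives $c_j<c_{j-1}$ if $c_{j-1}\ge1$, and $c_j=0$ if $c_{j-1}=0$. Thus the carry vanishes after $K$ consecutive such positions. Under the hypothesis of the lemma we obtain $c_{j-1}=0$, and so $b_j\le a_j$. The argument remains valid if $f\le K$, when positions are repeated.
\end{proof}

\subsection{Groups over finite fields}

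\begin{definition}
An {\bfseries $(n,D)$-pair over $\FF_q$} consists of a subgroup $G\subset\GL_n(\FF_q)$ and a subgroup $E=u(\FF_q)$ of $G$. Here $u:(\FF_q,+)\to G$ is an injective homomorphism, and for some integer $s\ge0$ the entries of $u(x)$ are polynomials in $x$ and $x^{p^s}$ of total degree at most $D$, where $D\ge1$.
\end{definition}

For example, $\SL_n(\FF_q)$ and $\GL_n(\FF_q)$ with $u(x)=1+xe_{12}$ give $(n,1)$-pairs. The integer $s$ is needed only for the groups of Suzuki and Ree. The next proposition is the central step of the paper.

\begin{proposition}\label{p:key}
For all $n$ and $D$ there is $0<\eta<1$ with the following property. Let $(G_i,E_i)$ be $(n,D)$-pairs over $\FF_{p^{f_i}}$ for $1\le i\le l$. Put $G=\prod G_i$, $E=\prod E_i$, $f=\sum f_i$ and $T=(p-1)f$. Then, over any field of characteristic $p$,
\[
\dim\fa_t(G,E)\le e^{-\eta f/2}|G|\qquad\text{for all }t>(1-\eta)T.
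\]
\end{proposition}

\begin{proof}
We may take $k=\bar\FF_p$. Let $u_i$ and $s_i$ be the data of the $i$-th pair, and set
\[
K=2Dn^2,\qquad \gamma=(2K)^{-n^2(2K+2)},\qquad \eta=\frac{\gamma}{36K}.
\]

\emph{Step 1: a monomial basis.}
Let $y_{i,\nu}$, $1\le\nu\le n^2$, be the matrix entries on $G_i$. Every function on $G$ is a polynomial in them. Fix a monomial order, and let $\Delta$ be the set of monomials which are not leading monomials of polynomials vanishing on $G$. Then $\Delta$ is a basis of the space of functions on $G$, so $|\Delta|=|G|$. Every divisor of a monomial in $\Delta$ belongs to $\Delta$.

Since $y_{i,\nu}^{p^{f_i}}-y_{i,\nu}$ vanishes on $G$, the exponent of $y_{i,\nu}$ in a monomial from $\Delta$ is less than $p^{f_i}$. Write it as $\sum_{j=0}^{f_i-1} m_{i,\nu,j}p^j$ with digits $0\le m_{i,\nu,j}\le p-1$, and regard $j$ as an element of $\ZZ/f_i$. This embeds $\Delta$ in the set $\Omega=\{0,\dots,p-1\}^{n^2f}$ of all arrays of digits. Lowering a digit replaces a monomial by a divisor, so $\Delta$ is closed downwards in $\Omega$.

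\emph{Step 2: most basis monomials have many gaps.}
Call a digit {\bfseries small} if it is at most $(p-1)/(2K)$. The number of small digits is $\lfloor(p-1)/(2K)\rfloor+1\ge p/(2K)$. For $j\in\ZZ/f_i$, consider the window
\[
W_{i,j}=\{j-a,\ j-a-s_i\ :\ 0\le a\le K\}\subset\ZZ/f_i.
\]
An array has a {\bfseries gap} at $(i,j)$ if the digits $m_{i,\nu,j'}$ are small for all $\nu$ and all $j'\in W_{i,j}$. For a uniformly random array, this has probability at least $\gamma$.

For fixed $i$, the window $W_{i,j}$ meets $W_{i,j'}$ for at most $3(2K+1)\le9K$ values of $j'$, including $j$. Hence we can greedily choose at least $f_i/(9K)$ positions $j$ with pairwise disjoint windows. Let $J$ be the set of all chosen pairs $(i,j)$. Gaps at the elements of $J$ are independent events, and their expected number is at least $\gamma f/(9K)=4\eta f$.

Let $B\subset\Omega$ be the set of arrays with fewer than $2\eta f$ gaps in $J$. By Chernoff's inequality, $|B|\le e^{-\eta f/2}|\Omega|$. Raising a digit cannot create a gap, so $B$ is closed upwards. Harris' inequality now gives
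\begin{equation}\label{eq:harris}
|\Delta\cap B|\le e^{-\eta f/2}|G|.
\end{equation}

\emph{Step 3: gaps lower the degree along every coset.}
Let $\phi\in\Delta\setminus B$, and let $g=(g_i)$ and $h=(h_i)$ be elements of $G$. Parametrize $E_i$ by $x\in\FF_{p^{f_i}}$, and write $x_{i,j}$ for the additive function $x^{p^j}$ on $E_i$. Every entry of $g_iu_i(x)h_i$ is a polynomial of degree at most $D$ in $x_{i,0}$ and $x_{i,s_i}$. Its $p^j$-th power is therefore a polynomial of degree at most $D$ in $x_{i,j}$ and $x_{i,j+s_i}$. It follows that the function $v\mapsto\phi(gvh)$ on $E$ is a linear combination of monomials $\prod_{i,j}x_{i,j}^{a_{i,j}}$ with
\[
a_{i,j}\le D\sum_{\nu}\bigl(m_{i,\nu,j}+m_{i,\nu,j-s_i}\bigr)\le K(p-1).
\]
If $\phi$ has a gap at $(i,j)$, the first inequality shows that $a_{i,j-K},\dots,a_{i,j}\le(p-1)/2$.

Apply Lemma \ref{l:carries} for each $i$. It rewrites each monomial so that all $f$ exponents are at most $p-1$, and at least $2\eta f$ of them are at most $(p-1)/2$. Hence $v\mapsto\phi(gvh)$ has degree at most $T-\eta f(p-1)=(1-\eta)T$.

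By Lemma \ref{l:duality}, the linearly independent functions in $\Delta\setminus B$ vanish on $\fa_t(G,E)$. Thus $\dim\fa_t(G,E)\le|\Delta\cap B|$, and \eqref{eq:harris} completes the proof.
\end{proof}

\begin{theorem}\label{t:fields}
In the situation of Proposition \ref{p:key}, for every field $k$ of characteristic $p$ we have
\[
\sr_k(G)\le 3e^{-\eta^2f/2}|G|.
\]
\end{theorem}

\begin{proof}
Combine Proposition \ref{p:key} with Lemma \ref{l:nonnormal}.
\end{proof}

The proposition also says that almost all of $kG$ is nilpotent of bounded index.

\begin{corollary}
In the same situation, $kG$ has a two-sided ideal $Z$ of codimension at most $e^{-\eta f/2}|G|$ such that $Z^N=0$ for all $N>1/\eta$.
\end{corollary}

\begin{proof}
Let $t=\lfloor(1-\eta)T\rfloor+1$, and let $Z$ be the left annihilator of $\fa_t(G,E)$. It is a two-sided ideal, and $\codim Z=\dim\fa_t(G,E)$ because $kG$ is a Frobenius algebra. The annihilator of $I^t$ in $kE$ is $I^{a}$, where $a=T+1-t\ge\eta T$. As $kG$ is free over $kE$, we get $Z\subset kG\,I^a$. Then $Z^{N+1}\subset Z^NI^a$, so $Z^N\subset kG\,I^{Na}$ by induction.
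\end{proof}

\begin{example}\label{ex:SL2}
Let $G=\SL_2(\FF_{2^f})$ with $f\ge2$. Its order is $8^f-2^f$, and its nontrivial complex irreducible representations have dimension at least $2^f-1$. The simple $\bar\FF_2G$-modules are the tensor products of distinct Frobenius twists of the standard module. Hence $\sigma_{\FF_2}(G)=5^f$, which contradicts \cite[Conjecture 2.6]{Pra22}. A small semisimple quotient alone does not imply a small slice rank, as cyclic $p$-groups show \cite{BCCGU17}. Theorem \ref{t:fields} supplies the upper bound in
\[
5^f\le\sr_{\FF_2}(G)\le3\,(8-\varepsilon)^f,
\]
where $\varepsilon>0$ is an absolute constant.
\end{example}

\subsection{Generalities on nilpotent commutative algebras}

To handle rings with nilpotents, we need a large ideal of bounded nilpotency index. We begin with a variant of an argument of Flanders \cite{Fla62} which works over small fields; compare \cite{HS10}.

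\begin{lemma}\label{l:flanders}
Let $\mathcal X$ be a linear space of maps $V\to W$ between finite-dimensional spaces over any field, all of rank at most $\rho$. Then there is a subspace $U\subset V$ with $\codim U\le2\rho$ and $\dim\mathcal XU\le2\rho$.
\end{lemma}

\begin{proof}
We use induction on $\rho$, and may assume that some $x_0\in\mathcal X$ has rank $\rho>0$. Suppose that $x\in\mathcal X$ induces a map $\ker x_0\to\coker x_0$ of rank $\rho'$. In suitable bases, $x$ and $x+x_0$ have square submatrices
\[
\begin{pmatrix}a&b\\ c&d\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1+a&b\\ c&d\end{pmatrix},
\]
where $a$ has size $\rho$ and $d$ is invertible of size $\rho'$. Their ranks are $\rho'+\rk a'$ and $\rho'+\rk(1+a')$, where $a'=a-bd^{-1}c$. The sum of these ranks is at least $2\rho'+\rho$ and at most $2\rho$. Hence $\rho'\le\rho/2$.

By induction, there is $U\subset\ker x_0$ of codimension at most $\rho$ in $\ker x_0$ such that the image of $\mathcal XU$ in $\coker x_0$ has dimension at most $\rho$. This $U$ has the required properties.
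\end{proof}

\begin{proposition}\label{p:cube_zero}
Let $A$ be a nilpotent commutative associative algebra of finite dimension $N$ over a field. Then $A$ has a subspace $U$ with $U^3=0$ and $\dim U\ge N/9$.
\end{proposition}

\begin{proof}
Let $\rho$ be the largest rank of multiplication by an element of $A$, and let $x$ be an element of this rank.

{\bfseries Case I: $\rho\ge2N/9$.} Put $U=\sum_{j\ge1}(x^jA\cap\ker x^j)$. If $i\le j$, then $\ker x^i$ annihilates $x^jA$. Hence $U^2=0$. A Jordan block of $x$ of size $\lambda$ contributes $\lfloor\lambda/2\rfloor\ge(\lambda-1)/2$ to $\dim U$, so $\dim U\ge\rho/2\ge N/9$.

{\bfseries Case II: $\rho<2N/9$.} Choose a subspace $U$ which maximizes $\dim U-\dim AU$, and which has the least dimension among such subspaces. By Lemma \ref{l:flanders}, the maximum is at least $N-4\rho$, so $\dim U\ge N/9$. Put $Y=AU$. It suffices to prove that $UY=0$.

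Fix $\phi\in A^*$. Let $U'\subset U$ and $Y'\subset Y$ be the left and right kernels of the pairing $(a,y)\mapsto\phi(ay)$ on $U\times Y$. Then $\dim U/U'=\dim Y/Y'$. For $a\in U'$, $b\in U$ and $z\in A$ we have $\phi(b\cdot za)=\phi(a\cdot zb)=0$. Thus $AU'\subset Y'$, and
\[
\dim U'-\dim AU'\ge\dim U'-\dim Y'=\dim U-\dim Y.
\]
By the choice of $U$ we get $U'=U$. Since $\phi$ was arbitrary, $UY=0$.
\end{proof}

The extremal choice in Case II is modelled on Thompson's argument for subgroups with the largest abelianization in a $p$-group \cite{Tho69}.

\subsection{Groups over finite rings}

\begin{theorem}\label{t:rings}
Let $\bG$ be a split reductive group scheme over $\ZZ$ which is not a torus, and let $M\ge2$. There is $\varepsilon>0$ such that for every finite commutative ring $R$ with $MR=0$ there is a prime $p\mid M$ with $\sr_{\FF_p}(\bG(R))\le3|\bG(R)|^{1-\varepsilon}$.
\end{theorem}

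\begin{proof}
Fix a closed embedding $\bG\subset\GL_n$ and a root subgroup $u:\mathbb G_a\hookrightarrow\bG$ over $\ZZ$. The entries of $u$ are polynomials of some degree $D$.

The ring $R$ is a product of local rings. Sort them by residue characteristic and by whether or not they are fields. There are at most $2M$ classes, so the product $R_0$ over one class satisfies $|R_0|\ge|R|^{1/(2M)}$. Let $p$ be the residue characteristic of this class. The group $\bG(R_0)$ is a direct factor of $\bG(R)$, and $|\bG(R)|\le|R|^{n^2}$. By Lemma \ref{l:basic}(i), it is enough to prove that
\begin{equation}\label{eq:R0}
\sr_{\FF_p}(\bG(R_0))\le3|R_0|^{-c}\,|\bG(R_0)|
\end{equation}
with $c>0$ depending only on $\bG$ and $M$.

{\bfseries Case I: $R_0$ is a product of fields.} Each factor gives an $(n,D)$-pair. Since $p\le M$, inequality \eqref{eq:R0} follows from Theorem \ref{t:fields}.

{\bfseries Case II: no local factor of $R_0$ is a field.} The nilradical $\fn$ of $R_0$ then satisfies $|\fn|\ge|R_0|^{1/2}$. Let $p^v$ be the exact power of $p$ dividing $M$, so that $p^vR_0=0$. The nilpotent $\FF_p$-algebra $A=\fn/p\fn$ has at least $|\fn|^{1/v}$ elements. Choose $U\subset A$ as in Proposition \ref{p:cube_zero}, and let $\fc\subset R_0$ be the ideal generated by $p$ and by the preimage of $U$. Then $\fc^3\subset pR_0$, so
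\[
\fc^{3v}=0,\qquad |\fc|\ge|R_0|^{1/(18v)}.
\]

The group $P=\bG(R_0)\cap(1+\Mat_n(\fc))$ is a normal $p$-subgroup of $\bG(R_0)$. It contains $u(\fc)$, so $|P|\ge|\fc|$. Since $p\in\fc$, we have $\gamma_i(P)^{p^a}\subset1+\Mat_n(\fc^{i+a})$. Hence $D_j(P)=1$ for $j>3vp^{3v}$, and in particular for $j>3M^4$. Now \eqref{eq:R0} follows from Lemma \ref{l:normal}.
\end{proof}

\subsection{Connections to matrix multiplication}

Let $\langle a,b,c\rangle$ be the tensor of multiplication of an $a\times b$ matrix by a $b\times c$ matrix. We need two facts from \cite[Section 5]{CKSU05} about a simultaneous triple product construction in $G$ with sets of sizes $(a_i,b_i,c_i)$. First, it exhibits $\bigoplus_i\langle a_i,b_i,c_i\rangle$ as a restriction of the multiplication tensor of $G$, over every field. Second, it bounds $\omega$ through the inequality
\begin{equation}\label{eq:CKSU}
\sum_i(a_ib_ic_i)^{\omega/3}\le\sum_jd_j^{\,\omega},
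\end{equation}
where the $d_j$ are the degrees of the complex irreducible characters of $G$. The following deduction is a variant of those in \cite{BCC17,BCCGU17}.

\begin{proposition}\label{p:barrier}
Let $0<\varepsilon<1$. Suppose that for every $N\ge1$ there is a field $k$ with $\sr_k(G^N)\le3|G|^{N(1-\varepsilon)}$. Then every multiplicative matching in $G$ has size at most $|G|^{1-\varepsilon}$. Moreover, for every simultaneous triple product construction in $G$, inequality \eqref{eq:CKSU} holds with $\omega$ replaced by any $\tau\in[2,2/(1-\varepsilon)]$.
\end{proposition}

\begin{proof}
The $N$-th power of a matching is a matching in $G^N$. Taking $N$-th roots proves the first claim.

Put $v_i=a_ib_ic_i$. Let $\mu=(\mu_i)$ be nonnegative integers with sum $N$, and put $v=\prod v_i^{\mu_i}$. The multiplication tensor of $G^N$ restricts to the direct sum of $\binom N\mu$ copies of $\langle\prod a_i^{\mu_i},\prod b_i^{\mu_i},\prod c_i^{\mu_i}\rangle$. Group tensors are invariant, up to isomorphism, under cyclic shifts of the three variables. Taking the product of the three shifts, we see that the tensor of $G^{3N}$ restricts to the direct sum of $\binom N\mu^3$ copies of $\langle v,v,v\rangle$. By Lemma \ref{l:semisimple},
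\[
\binom N\mu^3v^2\le3|G|^{3N(1-\varepsilon)}.
\]
Take cube roots, sum over the polynomially many $\mu$, and let $N$ tend to infinity. This gives $\sum v_i^{2/3}\le|G|^{1-\varepsilon}$. For $\tau$ in the stated range, it follows that
\[
\sum_iv_i^{\tau/3}\le\Bigl(\sum_iv_i^{2/3}\Bigr)^{\tau/2}\le|G|=\sum_jd_j^2\le\sum_jd_j^\tau. \qedhere
\]
\end{proof}

Since $\bG(R)^N=\bG(R^N)$, this proves Corollary \ref{c:intro_barrier} for the groups $\bG(R)$.

\section{General groups of Lie type}\label{s:general}

\subsection{Notation and standing assumptions}\label{ss:lie_notation}

We use standard facts on finite groups of Lie type, for which we refer to \cite{Ste68,Car85,GLS98}.
\begin{itemize}
\item $\bG$ is a simple simply connected algebraic group over $\bar\FF_p$ of rank $r$, with $\nu$ positive roots and Coxeter number $h$.
\item $F$ is a Steinberg endomorphism of $\bG$ in standard form, and $q=p^f$. Thus $F$ is either the $q$-power Frobenius composed with a possibly trivial graph automorphism, or $F^2$ is the $q$-power Frobenius. The latter is the case of Suzuki and Ree, where $p\le3$.
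\item A {\bfseries group of Lie type of rank $r$ over $\FF_q$} is a quotient $G=\bG^F/Z$, where $Z$ is a subgroup of $Z(\bG)^F$.
\end{itemize}
This class contains all finite simple groups of Lie type, with finitely many exceptions. In Subsections \ref{ss:upper} and \ref{ss:lower}, the constants implicit in $O$, $\gg$ and $\asymp$ depend only on a bound for the rank.

\subsection{Upper bounds}\label{ss:upper}

\begin{lemma}\label{l:lie_pairs}
Every group $G$ of Lie type over $\FF_q$ is isomorphic to the first member of an $(n,D)$-pair over $\FF_q$, with $n,D=O(1)$.
\end{lemma}

\begin{proof}
The weights which are trivial on $Z$ form a lattice between the root lattice and the weight lattice. For each of the finitely many root systems and lattices, fix a representation of the Chevalley group over $\ZZ$ whose weights generate the lattice. The resulting homomorphism $\bG(\bar\FF_p)\to\GL_{n_0}(\bar\FF_p)$ has kernel $Z$. It maps $\bG^F$ into $\GL_{n_0}(\FF_{q^a})$ for some $a\le3$, with $a=1$ for Suzuki and Ree groups. The root elements $x_\alpha(y)$ are given by polynomials of bounded degree in $y$.

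Let $\alpha$ be the highest root. Outside the Suzuki and Ree cases, $F(x_\alpha(y))=x_\alpha(\pm y^q)$. The fixed points of $F$ in this root subgroup are the elements $u(x)=x_\alpha(bx)$ with $x\in\FF_q$, for a suitable $b\in\FF_{q^a}^\times$. We view $\GL_{n_0}(\FF_{q^a})$ as a subgroup of $\GL_{an_0}(\FF_q)$.

In the Suzuki and Ree cases, write $q=p^{2s+1}$. Then $F(x_\alpha(y))=x_\beta(\pm y^{p^s})$, where $\beta$ is the highest short root, and the root subgroups of $\alpha$ and $\beta$ commute. We take $u(x)=x_\alpha(x)F(x_\alpha(x))$ for $x\in\FF_q$.

In both cases $u$ remains injective modulo $Z$, because $|Z|$ is prime to $p$.
\end{proof}

We may enlarge $n$ and $D$ so that they depend only on the bound for the rank. Theorem \ref{t:fields} then gives the following.

\begin{theorem}\label{t:lie_upper}
Let $G$ be a direct product of groups of Lie type of rank at most $r$ over the fields $\FF_{p^{f_i}}$, and let $k$ have characteristic $p$. Then $\sr_k(G)\le3e^{-c\sum f_i}|G|$, where $c>0$ depends only on $r$. \qed
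\end{theorem}

\begin{remark}\label{r:barrier_lie}
Let $G$ be a product of groups of Lie type of rank at most $r$ and of various characteristics, all at most $M$. For some $p$, the product of the factors of characteristic $p$ has order at least $|G|^{1/M}$. By Theorem \ref{t:lie_upper} and Lemma \ref{l:basic}(i), we get $\sr_{\FF_p}(G)\le3|G|^{1-\varepsilon}$, where $\varepsilon>0$ depends only on $r$ and $M$. The same applies to all powers of $G$, so Proposition \ref{p:barrier} completes the proof of Corollary \ref{c:intro_barrier}.
\end{remark}

\subsection{Lower bounds}\label{ss:lower}

Here we follow Pratt's strategy for $\PSL_2(\FF_p)$ and estimate the semisimple quotient. By Lemma \ref{l:semisimple} and the multiplicativity of $\sigma_k$, the next theorem implies the lower bounds in Theorem \ref{t:intro_lie}.

\begin{theorem}\label{t:lie_lower}
Let $G$ be a group of Lie type over $\FF_{p^f}$.
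\begin{enumerate}[label=(\roman*)]
\item If $k$ has characteristic $p$, then $\sigma_k(G)\ge e^{-O(f)}|G|$.
\item If $k$ has characteristic $\ell\ne p$, then $\sigma_k(G)\gg|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $|G|=O(p^{(r+2\nu)f})$. For bounded $p$ the claim follows from $\sigma_k(G)\ge1$, so assume that $p$ is large. Let $\rho$ be the half-sum of the positive roots. Let $\Lambda$ be the set of weights $\lambda$ in the root lattice such that
\[
\frac p{4h}\le\langle\lambda+\rho,\alpha^\vee\rangle\le\frac p{2h}\qquad\text{for all simple roots }\alpha.
\]
Then $|\Lambda|\gg p^r$. These weights are dominant and lie in the lowest alcove, so the dimensions of the simple modules $L(\lambda)$ are given by Weyl's formula \cite[II.5.6]{Jan03}. Hence $\dim L(\lambda)\ge(p/4h)^{\nu}$.

By Steinberg's tensor product and restriction theorems \cite{Ste63}, the products of Frobenius twists $\bigotimes_{j=0}^{f-1}L(\lambda_j)^{(j)}$ with $\lambda_j\in\Lambda$ are pairwise non-isomorphic simple $\bG^F$-modules. The center acts trivially on them. Therefore $\sigma_k(G)\ge(c\,p^{r+2\nu})^f$ with $c\gg1$.

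(ii) We may assume that $\ell>0$ and that $q$ is large. The simple group $S=\bG^F/Z(\bG)^F$ is a quotient of $G$ by a subgroup of bounded order. It is also a normal subgroup of bounded index in $H=\bG_{\mathrm{ad}}^F$. The radical of $\bar kS$ generates a nilpotent ideal of $\bar kH$, so
\[
\sigma_k(G)\ge\sigma_k(S)\ge\sigma_k(H)/[H:S].
\]
It thus suffices to treat $H$. Put $Q=\sqrt q$ in the Suzuki and Ree cases and $Q=q$ otherwise. Then $|H|\asymp Q^{r+2\nu}$ and $|H|_p=Q^\nu$.

\emph{Step 1: a torus with bounded $\ell$-part.}
An $F$-stable maximal torus $\bT\subset\bG_{\mathrm{ad}}$ has $|\bT^F|\asymp Q^r$. A proper closed $F$-stable subgroup of $\bT$ with boundedly many components has $O(Q^{r-1})$ fixed points. Consequently, only $O(Q^{r-1})$ elements of $\bT^F$ are non-regular or are fixed by a nontrivial element of $W(\bT)^F$. An automorphism of a finite abelian group fixes as many characters as elements. So all but $O(Q^{r-1})$ characters of $\bT^F$ are in general position.

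The $H$-classes of $F$-stable maximal tori correspond to the $F$-conjugacy classes of the Weyl group. This gives $\sum_{\bT}|\bT^F|=|H|$, where the sum is over all such tori. A regular semisimple element lies in exactly one maximal torus, so regular semisimple elements make up a proportion $1-O(1/Q)$ of $H$. It follows that the proportion of elements of order prime to $\ell$ in $H$ is at most
\[
\frac1{\min_{\bT}|\bT^F|_\ell}+O(1/Q).
\]
On the other hand, Babai, P\'alfy and Saxl \cite{BPS09} proved that this proportion exceeds $1/(2d)$ in a simple classical group with natural module of dimension $d$, and exceeds $1/15$ in a simple exceptional group. Hence it is $\gg1$ in $H$, and some $\bT$ satisfies $|\bT^F|_\ell=O(1)$.

\emph{Step 2: large simple modules.}
The group $\bT^F$ has $\gg Q^r$ characters $\theta$ of order prime to $\ell$ in general position. Fix one, and let $\psi$ run over the characters of $\bT^F$ of $\ell$-power order. The characters $\theta\psi$ are in general position and pairwise non-conjugate. By \cite{DL76} (see \cite[Chapter 7]{Car85}), they give distinct irreducible characters $\chi_{\theta\psi}=\pm R_{\bT}(\theta\psi)$ of $H$, of degree $|H|_{p'}/|\bT^F|\gg Q^\nu$.

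The Deligne--Lusztig character formula shows that all $\chi_{\theta\psi}$ agree on $\ell$-regular elements, and that their sum vanishes on $\ell$-singular elements. The sum of the corresponding central idempotents is therefore
\[
\frac1{|H|_p\,|\bT^F|_{\ell'}}\sum_{g\ \ell\text{-regular}}\chi_\theta(g^{-1})\,g.
\]
It is $\ell$-integral, so the $\chi_{\theta\psi}$ form a union of $\ell$-blocks. An irreducible Brauer character of a block is an integral combination of the restrictions of its ordinary characters. Here all these restrictions are equal, so $\chi_\theta$ remains irreducible modulo $\ell$. Non-conjugate $\theta$ give different blocks. We conclude that $\sigma_k(H)\gg Q^{r+2\nu}\gg|H|$.
\end{proof}

\begin{remark}
In the defining characteristic, a uniform power saving requires both the rank and the characteristic to be bounded. If $r\to\infty$, the Steinberg module gives $\sr_k(G)\ge|G|_p^2=|G|^{1-o(1)}$. If $r$ is bounded and $p\to\infty$, Theorem \ref{t:lie_lower}(i) gives the same conclusion. Our results do not rule out fast matrix multiplication in products of groups of unbounded rank or characteristic.
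\end{remark}

\subsection{Arbitrary finite linear groups}

We use the theorem of Larsen and Pink \cite[Theorem 0.2]{LP11}. It states that a finite subgroup $\Gamma\subset\GL_n(\KK)$, where $\KK$ has characteristic $p$, has normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ such that
\begin{itemize}
\item $[\Gamma:\Gamma_1]$ is bounded in terms of $n$,
\item $\Gamma_1/\Gamma_2$ is a possibly empty direct product of simple groups of Lie type in characteristic $p$,
\item $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group.
\end{itemize}
In this subsection, implicit constants depend only on $n$.

\begin{theorem}\label{t:linear}
Let $k$ and $\KK$ have characteristic $p$, and let $G\subset\GL_n(\KK)$ be finite with $|G|_p=p^m$. Then
\[
C^{-1}p^{-Cm}|G|\le\sr_k(G)\le Ce^{-cm}|G|,
\]
where $c,C>0$ depend only on $n$.
\end{theorem}

\begin{proof}
We may assume that $\KK$ is algebraically closed.

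\emph{Step 1: the structure of $G$.}
Let $P$ be the kernel of the action of $G$ on the composition factors of $\KK^n$, and write $|P|=p^{m_0}$. This is a normal unipotent subgroup. The $n$-th power of its augmentation ideal annihilates $\KK^n$, so $D_n(P)=1$.

The group $\Gamma=G/P$ is a completely reducible subgroup of $\GL_n(\KK)$, so its subgroup $\Gamma_3$ is trivial. Let $G_2\subset G_1$ be the preimages of $\Gamma_2\subset\Gamma_1$ in $G$, and write $G_1/G_2=\prod S_i$ with $S_i$ simple.

The number and the ranks of the $S_i$ are bounded. Indeed, for $\ell\ne p$ every $\ell$-subgroup of $\Gamma$ is monomial, so every elementary abelian $\ell$-section of $\Gamma$ has rank at most $2n$. Each $|S_i|$ is divisible by a prime in $\{2,3,5\}\setminus\{p\}$, and a classical group of rank $r$ has the alternating group of degree $\lfloor r/2\rfloor$ as a section.

Let $S$ be a factor with the largest field $\FF_{p^f}$, and put $f=0$ if there are no factors. Then
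\begin{equation}\label{eq:m}
m\le m_0+O(f+1),\qquad [G_1:G_2]\le p^{O(m)}.
\end{equation}

\emph{Step 2: the lower bound.}
By the Schur--Zassenhaus theorem, $P$ has a complement $H$ in $G_2$. Its order is prime to $p$, and $[G:H]\le Cp^{Cm}$. For a simple $\bar kG$-module $V$, the module $V\otimes\bar k[G/H]$ is projective and maps onto $V$. So the projective cover of $V$ has dimension at most $[G:H]\dim V$. Decomposing the regular module gives the classical inequality $|G|\le[G:H]\,\sigma_k(G)$, and Lemma \ref{l:semisimple} applies.

\emph{Step 3: a quasisimple normal subgroup.}
Fix a sufficiently large constant $f_0=f_0(n)$. If $f\le\max(m_0+2,f_0)$, then $m=O(m_0+1)$ by \eqref{eq:m}, and the upper bound follows from Lemma \ref{l:normal} applied to $P$. So assume that $f\ge m_0+3$ and $f>f_0$.

Let $L$ be the last term of the derived series of the preimage of $S$ in $G_1$. It is a perfect normal subgroup of $G_1$ with $L/(L\cap G_2)=S$. Since $G_2$ is solvable, every nontrivial quotient of $L$ maps onto $S$. We claim that $L$ centralizes $G_2$.

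The group $L$ permutes the at most $n$ characters of $\Gamma_2$ which occur in $\KK^n$. As $|S|>n!$, it fixes them all. Thus $[G_2,L]\subset P$.

Next, $S$ has a section $\PSL_2(\FF_{p^f})$ or is a Suzuki group, so it has an element of order at least $(p^f-1)/2>p^{m_0}$. Every automorphism of the Frattini quotient of $P$ has order at most $p^{m_0}$. Hence $L$ acts trivially on this quotient. The image of $L$ in $\Aut(P)$ is then a $p$-group, so it is trivial.

We have shown that $[[G_2,L],L]=1$. Since $L$ is perfect, the three subgroups lemma gives $[G_2,L]=1$. Therefore $L$ is a perfect central extension of $S$. For $f>f_0$ the Schur multiplier of $S$ is not exceptional, so $L$ is a group of Lie type over $\FF_{p^f}$ in the sense of Subsection \ref{ss:lie_notation}.

\emph{Step 4: the upper bound.}
Let $E\subset L$ be the subgroup given by Lemma \ref{l:lie_pairs}, let $\eta\gg1$ be given by Proposition \ref{p:key}, and let $t>(1-\eta)(p-1)f$. The ideal $\fa_t(L,E)$ is stable under inner automorphisms of $L$. It therefore has at most $|\Out(L)|\le|\Out(S)|=O(f)$ conjugates under $G_1$. Their sum generates $\fa_t(G_1,E)$ as a left ideal, so
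\[
\dim\fa_t(G_1,E)=O\bigl(fe^{-\eta f/2}|G_1|\bigr).
\]
By Lemma \ref{l:nonnormal}, $\sr_k(G_1)=O(e^{-c'f}|G_1|)$ with $c'\gg1$. Since $G_1$ is normal of bounded index in $G$, Lemma \ref{l:basic}(ii) gives the same bound for $G$. Finally, $m=O(f)$ by \eqref{eq:m}, which finishes the proof.
\end{proof}

\end{document}
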